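\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\BF{\mathbf F}
\newcommand\BQ{\mathbf Q}
\newcommand\BZ{\mathbf Z}
\newcommand\bb{\mathbf b}
\newcommand\CB{\mathcal B}
\newcommand\CD{\mathcal D}
\newcommand\CE{\mathcal E}
\newcommand\CW{\mathcal W}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\sgn{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }

\begin{document}

\title[Split unipotent elements]{Split unipotent elements in finite reductive groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
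We give a short proof of the theorem of L\"ubeck and Shoji on the existence of split unipotent elements, on which the computation of generalized Green functions rests. For spin groups and exceptional groups we use that the unknown scalars are eigenvalues of a permutation. For special unitary groups we obtain a closed formula from a congruence modulo $q+1$. As in their work, one class in $E_7$ is left out. For $\Spin_N$ with $N\equiv0$ and $q\equiv3 \pmod 4$ the statement has to be corrected by a sign, which we determine.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $G$ be a connected reductive group in characteristic $p$, with a Frobenius map $F$ for an $\BF_q$-structure. Lusztig's algorithm \cite[V]{L2} writes the generalized Green functions of $G^F$ as explicit combinations of functions $Y_i$, each supported on one unipotent class. It leaves a root of unity undetermined in each $Y_i$. A split element of a class is a rational point at which all these roots of unity have prescribed values, usually $1$.

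For the ordinary Green functions of exceptional groups, such elements come from the work of Springer \cite{Spr}, Shoji \cite{Sh1} and Beynon--Spaltenstein \cite{BS} in good characteristic, and from that of Malle \cite{Ma}, Geck \cite{G2}, L\"ubeck \cite{Lu2} and others in bad characteristic. The generalized Green functions of classical groups were studied by Shoji \cite{Sh2}. L\"ubeck and Shoji \cite{LSh} then gave the general definition. Their main theorem asserts that split elements exist in every simply connected almost simple group, with the possible exception of one class in $E_7$. Their proof uses affine pavings and Ennola duality for unitary groups, and a recursion on Jordan types for spin groups. The exceptional groups are examined class by class, with restriction multiplicities of Weyl group characters and calculations with root elements. We know of no other proof.

The proof given here needs none of these. By Shoji's form of the restriction theorem, the unknown scalars describe a permutation, induced by $F$, of a finite set of irreducible components. A permutation of a transitive set which commutes with an abelian group is given by an element of that group. For spin groups this lifts the known result for $SO_N$ in one step. For exceptional groups it shows that the error can be removed by twisting $u$ by a central element of $G$ or by a power of $u$. Apart from one series in ${}^2E_6$, only six classes need a further argument, and two short lemmas cover them. For unitary groups we guess $Y_i$ as a power residue symbol and verify the guess modulo $q+1$.

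We quote the generalized Springer correspondence, Lusztig's algorithm, the results of \cite[II]{Sh2}, and the ordinary Green functions of exceptional groups. All of these are also quoted in \cite{LSh}, and no result of \cite{LSh} is used. Several ideas have earlier sources. Lemma 1.8 is a Frobenius version of two observations of Spaltenstein \cite{Sp2}, and such versions appear in \cite[\S4]{LSh}. Correcting an element by a central twist is done for individual classes in \cite[6.3]{LSh}. The comparison in 2.6 is that of Digne, Lehrer and Michel \cite[Thm.~8.1]{DLM}. Congruences for Green functions, of another kind, were used by Geck \cite{G1}.

The result differs from \cite{LSh} in two respects. For the non-split groups of types $A$ and $E_6$, the auxiliary root of unity in their definition can be taken to be $1$. For spin groups, their assertion that a single element serves all local systems is not correct in general. It fails in $\Spin_8(q)$ for $q\equiv3\pmod4$, because of a sign which already appears in the calculations of L\"ubeck \cite{Lu1}; see also \cite{MR}. We prove the assertion outside the case $N\equiv0$, $q\equiv3\pmod4$, and in that case we compute the correcting sign. We do not settle the class in $E_7$ left open in \cite{LSh}, and in exceptional groups we do not write the split elements as products of root elements.

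\par\bigskip\noindent
{\bf Contents}
\par\medskip\noindent
0. \ Introduction\\
1. \ Split elements in reductive groups\\
2. \ Special linear groups\\
3. \ Classical groups\\
4. \ Exceptional groups

\section{Split elements in reductive groups}

\para
Fix an $F$-stable Borel subgroup of $G$ and an $F$-stable maximal torus $T$ in it. Parabolic and Levi subgroups are always standard. For a unipotent element $u$ in a class $C$, put $A_G(u)=Z_G(u)/Z_G^0(u)$, and let $d_u$ be the dimension of the Springer fibre $\CB_u$. We identify the simple $G$-equivariant local systems $\CE$ on $C$ with the irreducible representations $\rho$ of $A_G(u)$.

The generalized Springer correspondence \cite[6.5, 9.2]{L1} divides the pairs $(C,\CE)$ into \emph{series}, indexed by the cuspidal data $(L,C_0,\CE_0)$. The members of a series correspond to the irreducible representations $E=E_\rho$ of $\CW_L=N_G(L)/L$, the trivial one being attached to the class induced from $C_0$. We call $\rho$ \emph{principal} if $L=T$, and \emph{cuspidal} if $L=G$.

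\para
For every $F$-stable cuspidal datum choose $\vf_0:F^*\CE_0\to\CE_0$, an isomorphism of finite order on the stalks at points of $C_0^F$. Let $\Xi_G$ be the family of these choices. It also provides a choice for each $F$-stable Levi subgroup.

We recall the construction in \cite[24.2]{L2}. The complex $K=\bigoplus_EE\otimes K_E$ induced from $\CE_0$ inherits an isomorphism $F^*K\to K$. On an $F$-stable summand it has the form $\sigma_E\otimes\vf_E$, where $\sigma_E$ is the preferred extension \cite[17.2]{L2}. We have $\sigma_E=1$ if $F$ acts trivially on $\CW_L$. We have $\sigma_E=(-1)^{a_E}w_0$ if $\CW_L$ has type $A$ or $E_6$ and $F$ acts as conjugation by the longest element $w_0$; here $a_E$ is Lusztig's $a$-invariant. The restriction of $K_E$ to $C$ is a shift of $\CE$, and $\vf_E$ induces $q^{r}\psi$ on it, where $2r=\operatorname{codim}_GC-\operatorname{codim}_LC_0$.

For $u\in C^F$ let $\psi_\rho(u)$ be the automorphism of the stalk $\CE_u$ given by $\psi$. It has finite order, and $Y(u)=\Tr\psi_\rho(u)$ is the function in Lusztig's algorithm. Let $\tau$ be the automorphism of $A_G(u)$ induced by $F$. Then $\psi_\rho(u)$ intertwines $\rho$ and $\rho\circ\tau$, so it is a scalar if $\tau=1$ or if $\rho$ is linear. Its value at one point determines $Y$.

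\para
Let $G$ be simply connected and almost simple. Define a sign $e_\rho$ as follows.
\begin{itemize}
\item If $G$ is non-split of type $A$ or $E_6$, $\rho$ is not cuspidal, and $\CW_L$ has type $A$ or $E_6$, then $e_\rho=(-1)^{a_E-d_u}$.
\item If $G=E_8$, $q\equiv-1\pmod3$, $C=E_8(b_6)$, and $\rho$ is the sign character of $S_3$, then $e_\rho=-1$.
\item Otherwise $e_\rho=1$.
\end{itemize}
An element $u\in C^F$ is \emph{split} if every $F$-stable $\rho$ has an extension $\tilde\rho$ to $\langle\tau\rangle\ltimes A_G(u)$ with
\begin{equation*}\tag{1.3.1}
\psi_\rho(u)=e_\rho\,\tilde\rho(\tau).
\end{equation*}
Equivalently, the order of $e_\rho\psi_\rho(u)$ divides that of $\tau$. The extension is then unique. This is the definition of \cite[1.7]{LSh}, with their root of unity $\nu_{u,\eta}$ equal to $1$. For other reductive groups the notion is defined there by reduction to the present case.

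\begin{thm}
Let $G$ be simply connected and almost simple. For a suitable $\Xi_G$, every $F$-stable unipotent class $C$ contains a split element, except possibly when
\begin{enumerate}
\item[(a)] $G=E_7$, $p\ne2$ and $C=E_7(a_4)$, or
\item[(b)] $G=\Spin_N$, $F$ is split, $N\equiv0\pmod4$ and $q\equiv3\pmod4$.
\end{enumerate}
In case {\rm(b)}, some $u\in C^F$ satisfies {\rm(1.3.1)} for all $\rho$ but at most one, and the remaining $\psi_\rho(u)$ is the explicit sign of Theorem {\rm3.3}. If $G$ is not a spin group, the split element can be chosen with $\psi_\rho(u)=e_\rho$ for all $F$-stable $\rho$.
\end{thm}

We use Bala--Carter names. In \cite{LSh} the classes $E_7(a_4)$ and $E_8(b_6)$ are called $D_6(a_1)+A_1$ and $D_8(a_3)$. Example 3.5 shows that (b) cannot be omitted.

\para
Let $Q=MU$ be an $F$-stable parabolic subgroup, and let $u\in G^F$ and $v\in M^F$ be unipotent. The variety $\{g\in G\mid g^{-1}ug\in vU\}$ has dimension at most
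$$\tfrac12(\dim Z_G(u)+\dim Z_M(v))+\dim U.$$
Let $X_{u,v}$ be the set of its irreducible components of this dimension. It is permuted by $F$, and by $A_G(u)\times A_M(v)$ through left and right translations. An orbit \emph{carries} a representation if that representation occurs in its permutation module. The restriction theorem (\cite[8.3]{L1}, \cite[0.4]{LS2}) gives:

\medskip\noindent
(1.5.1) \ $\rho\boxtimes\rho'^*$ occurs in $\Ql[X_{u,v}]$ if and only if $\rho$ and $\rho'$ belong to the same cuspidal datum and $E_{\rho'}$ occurs in the restriction of $E_\rho$. The multiplicities are equal.

\medskip
Write the isotypic component as $\rho\otimes\rho'^*\otimes H$, and suppose that the datum is $F$-stable. The Frobenius action on the component has the form $\psi_\rho(u)\otimes\psi_{\rho'}(v)^\vee\otimes h$, where $\vee$ denotes the contragredient. Shoji's formula \cite[II, Cor.~1.9]{Sh2} says that $\Tr h$ is the trace of $f\mapsto\sigma_{E_\rho}f\sigma_{E_{\rho'}}^{-1}$ on the space of homomorphisms $E_{\rho'}\to E_\rho$. If $F$ acts trivially on $\CW_L$, this trace is $\dim H$, and so $h=1$, since $h$ has finite order. Thus:

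\medskip\noindent
(1.5.2) \ If $F$ acts trivially on $\CW_L$, then it acts on $\rho\otimes\rho'^*\otimes H$ as $\psi_\rho(u)\otimes\psi_{\rho'}(v)^\vee\otimes1$. In particular, $F$ stabilizes every orbit which carries $\rho\boxtimes\rho'^*$.

\para
Let $z\in Z_G(u)$ have central image in $A_G(u)$. Choose $g\in G$ with $g^{-1}F(g)=z$. We call $u_z=gug^{-1}\in C^F$ the \emph{twist} of $u$ by $z$. Translation by $g$ identifies $X_{u,v}$ with $X_{u_z,v}$, and turns $F$ into $zF$. Twisting does not change $\tau$. It multiplies $\psi_\rho(u)$ by the scalar $\rho(z)$ or by its inverse, according to a convention which will play no role.

\para
There are two cases in which $X_{u,v}$ has an evident $F$-fixed point $x$ (see \cite[1.3, 1.4]{Sp2}, \cite{LS1}).

(i) $u=v$. Then $x=Z_G^0(u)U$. The group $A_M(u)$ is a subgroup of $A_G(u)$.

(ii) $u\in vU$ lies in the class induced from that of $v$. Then $x=Z_M^0(v)U$. Here $\dim Z_G(u)=\dim Z_M(v)$, $Z_G^0(u)\subset Q$, and $Z_Q(u)$ maps onto $A_M(v)$. So $A_M(v)$ is a subquotient of $A_G(u)$. The elements $u$ in question form one orbit under the connected group $Z_M^0(v)U$, so one of them is fixed by $F$.

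In both cases the stabilizer of $x$ is the image of $Z_Q(u)$ in $A_G(u)\times A_M(v)$.

\begin{lem}
In either case of {\rm1.7}, let $\rho$ and $\rho'$ be $F$-stable linear characters of $A_G(u)$ and $A_M(v)$ with the same pull-back to $Z_Q(u)$. Then they belong to the same cuspidal datum. If $F$ acts trivially on its group $\CW_L$, then $\psi_\rho(u)=\psi_{\rho'}(v)$.
\end{lem}

\begin{proof}
The character $\theta=\rho\boxtimes\rho'^*$ is trivial on the stabilizer of $x$. So $\sum_g\theta(g)^{-1}gx$ is a non-zero vector of type $\theta$, and it is fixed by $F$. Apply (1.5.1) and (1.5.2).
\end{proof}

\section{Special linear groups}

\para
Let $G=SL_n$. By \cite[\S5]{LS2} there is one series for each character $\chi$ of $Z_G$. If $\chi$ has order $d$ and $n=dm$, then $L$ has $m$ blocks of size $d$, $C_0$ is regular, and $\CW_L=S_m$. The representation $E_\mu$ of $S_m$ corresponds to the class of Jordan type $\lambda=d\mu$. The group $A_G(u)$ is a quotient of $Z_G$, and $\rho$ is given by $\chi$. For $\mu_1\ge\mu_2\ge\cdots$ put $a(\mu)=\sum(i-1)\mu_i$. Then $a_{E_\mu}=a(\mu)$ and $d_u=d\,a(\mu)$.

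\begin{thm}
Let $F$ be split, and let $u_\lambda$ be the Jordan normal form of type $\lambda$. Normalize each $\vf_0$ to be $1$ at $u_0=u_{(d^m)}$. Then $\psi_\rho(u_\lambda)=1$ for all $F$-stable $\rho$.
\end{thm}

\begin{proof}
Let $M$ be the Levi subgroup with blocks of sizes $\lambda_i$. It contains $L$, and $u_\lambda$ is a regular element of $M$ with projection $u_0$ to $L$. Apply Lemma 1.8 to $L\subset M$ in case (ii), and then to $M\subset G$ in case (i).
\end{proof}

\para
From now on $G^F=SU(V)$, for a hermitian space $V$ over $\BF_{q^2}$. We equip $V$ with a volume form $\det$ such that any basis $\bb$ has Gram determinant $(-1)^{\binom n2}(\det\bb)^{q+1}$. For $n=0$ this is just a number of norm $1$. The character $\chi$ is $F$-stable if and only if $d$ divides $q+1$, which we assume.

Fix $\iota\ne0$ with $\iota^q=-\iota$. For a unipotent $u\in G^F$ of type $\lambda=d\mu$, put $y=\iota(u-1)$. The adjoint of $y$ is $u^{-1}y$. Let $\bb$ be a Jordan basis, made of chains $y^{\lambda_k-1}v_k,\dots,yv_k,v_k$, each in this order. For each $h$, the form $(v,y^{h-1}v')$ is hermitian and non-degenerate on $\Ker y^h/(\Ker y^{h-1}+y\Ker y^{h+1})$. Let $\Delta_h\in\BF_q^*$ be its determinant on the $v_k$ with $\lambda_k=h$. Put $s(\lambda)=\sum_{k<k'}\lambda_k\lambda_{k'}$, and
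\begin{equation*}\tag{2.3.1}
I_d(u)=(-1)^{s(\lambda)}(\det\bb)^{(q+1)/d}\prod_h\Delta_h^{-h/d}.
\end{equation*}

This does not depend on $\bb$. Reordering the chains multiplies $\det\bb$ by a power of $(-1)^d$, which has no effect. A change of Jordan basis with determinant $t_h$ on the above quotients multiplies $\det\bb$ by $\prod t_h^h$ and $\Delta_h$ by $t_h^{q+1}$. One can choose the chains mutually orthogonal, and then the Gram determinant gives $(\det\bb)^{q+1}=(-1)^{s(\lambda)}\prod\Delta_h^h$. Hence $I_d(u)^d=1$, because $s(\lambda)$ is even when $d$ is even.

The group $GU(V)$ is transitive on $C^F$, and
\begin{equation*}\tag{2.3.2}
I_d(gug^{-1})=(\det g)^{(q+1)/d}I_d(u).
\end{equation*}
Let $Y_\mu$ be the function attached to $E_\mu$. Conjugation by $g$ is the twist by the scalar $\zeta^{q+1}$, where $\zeta^n=\det g$. So it multiplies $Y_\mu$ by $\phi((\det g)^{(q+1)/d})$, where $\phi$ is a faithful character of the group of $d$-th roots of unity, determined by $\chi$. Therefore
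$$Y_\mu=c_\mu\cdot\phi\circ I_d$$
for a root of unity $c_\mu$. We fix $d$ and $\phi$ and let $m$ vary. For each $m$ we normalize $\vf_0$ by $c_{(m)}=1$, and we put $c_\emptyset=1$.

\begin{thm}
For $u\in G^F$ of Jordan type $d\mu$ we have
$$\psi_\rho(u)=(-1)^{(d-1)a(\mu)}\phi(I_d(u))=e_\rho\,\phi(I_d(u)).$$
In every class there is an element with $\psi_\rho(u)=e_\rho$ for all $F$-stable $\rho$.
\end{thm}

The second assertion follows from the first. Let $d_0$ be the greatest common divisor of $q+1$ and the $\lambda_k$. By (2.3.2) we can choose $u$ with $I_{d_0}(u)=1$, and $I_d=I_{d_0}^{d_0/d}$ for every divisor $d$ of $d_0$.

The case $d=1$ of the formula is classical \cite{HS}. The restriction map $H^{2i}(\CB)\to H^{2i}(\CB_u)$ from the flag variety is $S_n$-equivariant \cite{Sp3} and non-zero for $i=d_u$, and $F$ acts on its source as $(-q)^iw_0$. Hence $Y_\mu=1$. We reduce the general case to this one.

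\para
Let $m\ge2$, and let $\mu'$ be a partition of $m-2$. Let $\CD(u,\mu')$ be the set of totally isotropic $u$-stable subspaces $D$ of dimension $d$ such that $u|_D$ is regular and the induced element $u_D$ on $D^\perp/D$ has type $d\mu'$. For such a $D$, choose $e\in D$ and $f\in V$ with $(e,y^{d-1}f)=1$. Equip $D^\perp/D$ with the volume form
\begin{equation*}\tag{2.5.1}
\bb'\longmapsto\det(y^{d-1}e,\dots,e,\ \bb',\ y^{d-1}f,\dots,f).
\end{equation*}
It satisfies the condition in 2.3. Another choice of $e,f$ multiplies it by $t^{(1-q)d}$ for some $t\in\BF_{q^2}^*$, so $I_d(u_D)$ is well defined.

Let $M$ be the Levi subgroup of the stabilizer of an isotropic $d$-space, and let $Y^M_{\mu'}$ be its function attached to $\mu'$. On $SL_d(q^2)\times SU_{n-2d}(q)$, this is the product of a cuspidal function independent of $\mu'$ and the function $Y_{\mu'}$. Moreover, $Y^M_{\mu'}$ and $\phi(I_d(u_D))$ transform by the same character of $GL(D)\times GU(D^\perp/D)$. So Harish-Chandra induction is given by
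\begin{equation*}\tag{2.5.2}
(R_M^GY^M_{\mu'})(u)=\kappa_m\,c_{\mu'}\sum_{D\in\CD(u,\mu')}\phi(I_d(u_D)),
\end{equation*}
where $\kappa_m$ is a root of unity independent of $\mu'$.

\para
Lusztig's algorithm \cite[24.4]{L2} expresses the generalized Green functions, up to the sign $(-1)^{m-1}$, as
$$Q_w=\sum_{\mu,\nu}\Tr(w\sigma_{E_\nu},E_\nu)\,q^{d\,a(\nu)}p_{\mu\nu}Y_\mu\qquad(w\in S_m).$$
Here $P=(p_{\mu\nu})$ is the unique unitriangular matrix with ${}^tP\Lambda P=\Omega$ for a diagonal matrix $\Lambda$. Up to a common factor, the entries of $\Omega$ are
$$q^{-d(a(\nu)+a(\nu'))}\sum_{w\in S_m}\frac{\Tr((w\sigma_{E_\nu})^{-1},E_\nu)\Tr(w\sigma_{E_{\nu'}},E_{\nu'})}{|Z^{0F}_{L^w}|},$$
where $L^w$ is the twist of $L$ by $w$. The sum does not depend on $d$. Mark with a bar the objects for $d=1$, that is, for the principal series of $SU_m$. Uniqueness gives $p_{\mu\nu}=q^{(d-1)(a(\mu)-a(\nu))}\bar p_{\mu\nu}$. So the linear map $\bar Y_\mu\mapsto q^{(d-1)a(\mu)}Y_\mu$ sends $\bar Q_w$ to $Q_w$.

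The same holds in $M$. The $Q_w^M$ with $w\in S_{m-2}$ span the same space as the $Y^M_{\mu'}$, and $R_M^GQ_w^M=Q_w$ by transitivity of induction. Hence our linear maps commute with Harish-Chandra induction. Since $\bar Y_\mu=1$, the coefficient of $\bar Y_\mu$ in the induced function of $\bar Y^M_{\mu'}$ is $N_{\mu\mu'}=|\CD(\bar u,\mu')|$, where $\bar u\in SU_m(q)$ has type $\mu$. Comparing with (2.5.2), we get for $u$ of type $d\mu$
\begin{equation*}\tag{2.6.1}
\kappa_m\,c_{\mu'}\sum_{D\in\CD(u,\mu')}\phi\bigl(I_d(u_D)/I_d(u)\bigr)=q^{(d-1)(a(\mu)-a(\mu'))}N_{\mu\mu'}\,c_\mu.
\end{equation*}

\para
\emph{Proof of Theorem {\rm2.4}.} Put $c'_\mu=(-1)^{(d-1)a(\mu)}c_\mu$. We have to show that $c'_\mu=1$.

(a) Suppose that $\mu$ has a part $h\ge2$ which occurs only once, and that $\mu'$ arises by replacing it with $h-2$. Write $V=V_1\perp V_2$, where $V_1$ is a Jordan block of size $dh$, generated by a vector $v$ with $(v,y^{dh-1}v)=1$. The cyclic group of order $q+1$ acts by scalars on $V_1$ and trivially on $V_2$. It permutes $\CD(u,\mu')$, and it preserves $I_d(u_D)$ because its determinants are $d$-th powers in that cyclic group.

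Suppose that a non-trivial element fixes $D$. As $D$ is indecomposable, it lies in $V_1$ or in $V_2$. The second case is impossible, since $h$ is not a part of $\mu'$. So the action is free outside the single point $D_0=y^{dh-d}V_1$. Taking $e=y^{dh-d}v$ and $f=v$ in (2.5.1), and $y^dv$ as the generator of the shortened block, we find $I_d(u_{D_0})=I_d(u)$.

The sum in (2.6.1) is therefore congruent to $1$ modulo $q+1$. The same argument for $d=1$ gives $N_{\mu\mu'}\equiv1$. Hence $\kappa_mc'_{\mu'}\equiv c'_\mu\pmod{q+1}$ in the ring of algebraic integers. Two roots of unity which are congruent modulo an integer $\ge3$ are equal. Taking $\mu=(m)$ we get $\kappa_m=1$, and so $c'_\mu=c'_{\mu'}$ in general.

(b) Let $\mu=(1^m)$ and $\mu'=(1^{m-2})$. For every $D\in\CD(u,\mu')$, the basis in (2.5.1) is a Jordan basis of $V$, if $\bb'$ is a Jordan basis lifted chain by chain. Passing to $u_D$ changes the sign of $\Delta_d$, and lowers $s(\lambda)$ by $d^2(2m-3)$. So $I_d(u_D)=(-1)^{d-1}I_d(u)$. As $N_{\mu\mu'}>0$, (2.6.1) shows that the root of unity $(-1)^{d-1}c_{\mu'}/c_\mu$ is positive, hence equal to $1$. Since $a(\mu)-a(\mu')=2m-3$, we get $c'_\mu=c'_{\mu'}$. By induction, $c'_{(1^m)}=1$ for all $m$.

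(c) The steps in (a) and their inverses connect any partition to some $(1^k)$. First make the parts distinct, by raising them in steps of $2$, beginning with the largest. Then repeatedly lower the smallest part which is $\ge2$. Thus $c'_\mu=1$ for all $\mu$. \qed

\section{Classical groups}

\para
Shoji \cite[II, Thms.~4.2, 4.3]{Sh2} proved the following for $Sp_{2n}$ and for $SO_N$, split or not. The map $F$ acts trivially on the component groups, which are elementary abelian $2$-groups. Every $F$-stable class contains an explicit element at which $\psi_\rho=1$ for all $\rho$, provided each $\vf_0$ is normalized to be $1$ at the element of this kind in $L$. In these groups and their Levi subgroups, ``split'' will refer to the rational classes of Shoji's elements. For $p\ne2$ their odd Jordan blocks have Gram determinant $\pm1$ (\cite[II, \S2; III, 3.1]{Sh2}).

For $p=2$, the simply connected groups of types $B$ and $D$ map to $Sp_{2n}$ and $SO_{2n}$ by bijective isogenies. So it remains to treat spin groups in odd characteristic.

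\para
Let $G=\Spin_N$ with $N\ge7$ and $p\ne2$, and let $\bar G=G/\langle\ve\rangle=SO_N$. The representations $\rho$ with $\rho(\ve)=1$ come from $\bar G$. The others are described in \cite[\S14]{L1} and \cite[\S4]{LS2}. There is at most one on a given class for each character $\chi$ of $Z_G$ with $\chi(\ve)=-1$. For $N$ odd there is one such $\chi$. For $N$ even there are two, $\chi$ and $\chi'$, and both occur on a class only if it has an odd Jordan block. If $4\mid N$, a non-split $F$ interchanges $\chi$ and $\chi'$.

For every $F$-stable non-principal series, $F$ acts trivially on $\CW_L$. This is clear if $F$ is split, and otherwise $L$ contains the two simple roots which $F$ interchanges. Also $\tau^2=1$, because $\tau$ is trivial on $A_G(u)/\langle\ve\rangle$.

For a datum with $F$-stable central character $\chi$, choose $u_0\in C_0^F$ with split image in $\bar L$. Normalize $\vf_0$ so that its square is $1$ at $u_0$, and so that it is $1$ there if $F$ acts trivially on $A_L(u_0)$. For $\chi'$ we proceed as follows. If $N\equiv2\pmod4$, we use the contragredient of $\vf_0$. If $4\mid N$, we transport $\vf_0$ by a reflection $s\in O_N^F$ which normalizes $T$ and the Borel subgroup, taken in a vector of norm $1$. In both cases the square is again $1$ at a point with split image. Let $\eta$ be the quadratic character of $\BF_q^*$.

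\begin{thm}
Let $u\in C^F$ have split image $\bar u$, and let $\rho$ be $F$-stable with $\rho(\ve)=-1$.
\begin{enumerate}
\item[(i)] $\psi_\rho(u)^2=1$. In particular, $u$ is split if $\tau\ne1$.
\item[(ii)] If $\tau=1$, then $\psi_\rho$ is $1$ at one of $u$, $u_\ve$.
\item[(iii)] Suppose that $\tau=1$ and that there is a second representation $\rho'$ with $\rho'(\ve)=-1$. If $N\equiv2\pmod4$, then $\psi_{\rho'}(u)=\psi_\rho(u)$. If $4\mid N$, then $\psi_{\rho'}(u)=\eta(\Delta)\psi_\rho(u)$, where $\Delta=\pm1$ is the Gram determinant of an odd Jordan block of $\bar u$.
\end{enumerate}
\end{thm}

Twisting by $\ve$ does not change the rational class of $\bar u$, and $\eta(-1)=1$ if $q\equiv1\pmod4$. So this proves Theorem 1.4 for spin groups.

\begin{proof}
Let $(u_0,\rho_0)$ be the cuspidal pair of the series of $\rho$. Let $O\subset X_{u,u_0}$ be an orbit which carries $\rho\boxtimes\rho_0^*$. It is $F$-stable by (1.5.2). The abelian group $\bar A=A_{\bar G}(\bar u)\times A_{\bar L}(\bar u_0)$ acts transitively on $\bar O=O/\langle\ve\rangle$ and commutes with $F$. Hence $F$ acts on $\bar O$ as an element $g\in\bar A$. The characters carried by $\bar O$ form a group $\Gamma$.

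We claim that $g$ acts trivially. If $F$ is split, then 3.1 and (1.5.2) show that every character in $\Gamma$ is $1$ on $g$. If $F$ is non-split, then $N\equiv2\pmod4$, so $Z_G$ is cyclic of order $4$ and $\rho$ is faithful on it. Thus $Z_G$ acts freely on $O$, and $-1\in SO_N$ acts non-trivially on $\bar O$. So $\Gamma$ is generated by the characters which are non-trivial on $-1$. These are not principal, so 3.1 and (1.5.2) apply to them, and the claim follows again.

Thus $F(x)\in\{x,\ve x\}$ for all $x\in O$, and $F^2$ is trivial on $O$. Since $\vf_0^2=1$ at $u_0$, (1.5.2) gives (i). If $\tau=1$, then $\psi_\rho(u)=\pm1$, and twisting by $\ve$ changes this sign. This gives (ii).

We prove (iii). If $N\equiv2\pmod4$, then $\rho'=\rho^*$. A permutation module is self-dual, so (1.5.2) shows that $\psi_{\rho'}(u)=\psi_\rho(u)^{-1}=\psi_\rho(u)$. If $4\mid N$, then $\psi_{\rho'}(sus^{-1})=\psi_\rho(u)$ by our normalization. Let $t\in O_N^F$ be $-1$ on an odd Jordan block of $\bar u$ and $1$ on its orthogonal complement. Then $t$ centralizes $\bar u$, and $st\in\bar G^F$ has spinor norm $\Delta$. So $sus^{-1}$ is $G^F$-conjugate to $u$ if $\Delta$ is a square, and to $u_\ve$ otherwise.
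\end{proof}

\begin{rem}
If $\tau\ne1$, then $\tau(a)=\ve a$ for some $a\in A_G(u)$, so $\psi_\rho(u)$ anticommutes with $\rho(a)$. In this case $\tau$ cannot act trivially on $\tilde\rho$, contrary to \cite[Thm.~3.13(i)]{LSh}. The split extension is the one determined by the action of $F$ on $O$ through (1.5.2).
\end{rem}

\begin{exa}
Let $G=\Spin_8$ with $F$ split and $q\equiv3\pmod4$. We show that for no choice of $\Xi_G$ do both the regular and the subregular class contain a split element. This agrees with the signs $a_{27}$ and $a_{22}$ found in \cite[\S4]{Lu1}.

Let $\alpha_0$ be the branch node, and let $\{i,j,k\}=\{1,2,3\}$ index the other nodes. The non-trivial character $\chi_k$ of $Z_G$ belongs to the Levi subgroup with simple roots $\alpha_i,\alpha_j$. At the product of root elements $x_i(a)x_j(b)$, the map $\vf_0$ is $c_k\eta(ab)$ for a constant $c_k$. For both classes $A_G(u)=Z_G\simeq\BZ_2\times\BZ_2$. So $\pi=\prod_k\psi_{\chi_k}(u)$ is constant on $C^F$, and it must be $1$ if $C$ has a split element. For the regular class, Lemma 1.8 gives $\pi=c_1c_2c_3$.

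Take a subregular $u$ in the unipotent radical of the minimal parabolic subgroup of $\alpha_0$. The abelianization of this radical is a sum of three natural $SL_2$-modules, and $u$ maps to a triple $(v_1,v_2,v_3)$ of pairwise independent vectors. Conjugate by $SL_2(q)$ so that $v_k$ becomes the standard highest weight vector. The projection of $u$ to the Levi subgroup of $\alpha_1,\alpha_2,\alpha_3$ is then $x_i(\det(v_k,v_i))\,x_j(\det(v_k,v_j))$, and the subregular class is induced from it. Two applications of Lemma 1.8 give
$$\psi_{\chi_k}(u)=c_k\,\eta\bigl(\det(v_k,v_i)\det(v_k,v_j)\bigr).$$
Hence $\pi=\eta(-1)^3c_1c_2c_3=-c_1c_2c_3$.
\end{exa}

\section{Exceptional groups}

\para
Let $G$ be of exceptional type or of type ${}^3D_4$. If $F$ acts non-trivially on $Z_G$, then only the trivial character of $Z_G$ is $F$-stable, and we replace $G$ by its adjoint group. The computation of the ordinary Green functions (\cite{Spr}, \cite{Sh1}, \cite{BS}, \cite{Sp1}, \cite{Ma}, \cite{G2}, \cite{Lu2} and the references there) gives the following.

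\medskip\noindent
(4.1.1) \ Every $F$-stable class contains an element $u$ such that $F$ acts trivially on its component group in the adjoint group, and $\psi_\rho(u)=e_\rho$ for all principal $\rho$.

\medskip
From Spaltenstein's tables \cite{Sp2} we need only the component groups and the division into series, not the characters $E_\rho$.

\medskip\noindent
(4.1.2) \ The $F$-stable series which are neither principal nor cuspidal are the following.
$$
\begin{array}{c|c|c|c|c}
G&L&p&A_L(u_0)&\text{generated by}\\ \hline
F_4&B_2&2&\BZ_2&u_0\\
E_6,E_7,E_8&D_4&2&\BZ_2&u_0\\
E_7,E_8&E_6&3&\BZ_3&u_0\\
E_8&E_7&2&\BZ_4&u_0\\ \hline
E_6&2A_2&\ne3&\BZ_3&Z_G\\
E_7&(3A_1)''&\ne2&\BZ_2&Z_G
\end{array}
$$
In each case $u_0$ is regular in $L$, and the cuspidal characters $\rho_0$ in question are the faithful characters of $A_L(u_0)$. For the last column see \cite{Lou}. If $Z_G$ has non-trivial image in $A_G(u)$, then some linear character of $A_G(u)$ belongs to one of the last two lines.

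\medskip\noindent
(4.1.3) \ A class supports at most one member of each of these series, except for the classes below. These support two members of the indicated series and meet no other series of (4.1.2).
$$
\begin{array}{c|c|c|c}
G&L&A_G(u)=\BZ_2\times\BZ_2&A_G(u)=S_3\times\BZ_2\\ \hline
E_7&(3A_1)''&D_4(a_1)+A_1,\ E_7(a_3),\ E_7(a_4)&E_7(a_5)\\
E_8&D_4&D_6(a_1),\ E_8(a_3)&E_8(b_5)
\end{array}
$$
In the last column the two members are $\zeta$ and $\theta\zeta$, where $\zeta$ is the non-trivial character of $\BZ_2$ and $\theta$ is the reflection representation of $S_3$. The character $\sgn\cdot\zeta$ is cuspidal.

\para
Fix a regular unipotent element in the $F$-fixed points of the Borel subgroup. For each $L$ in (4.1.2), let $u_0$ be its projection to $L$, and normalize $\vf_0$ to be $1$ at $u_0$. By Lemma 1.8, $\psi_{\rho'}(u_0)=1$ also for the character $\rho'$ of order $2$ of $A_L(u_0)$ when $L=E_7$; this character belongs to the series of $D_4$. The map $F$ acts trivially on $A_L(u_0)$. It acts trivially on $\CW_L$, except for $L=D_4$ in ${}^2E_6$.

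Let $u$ be as in (4.1.1). Then $\tau=1$. Indeed, $\tau(a)a^{-1}$ lies in the image of $Z_G$ for all $a\in A_G(u)$. If this image is non-trivial, the linear character mentioned in (4.1.2) is faithful on it. That character is $F$-stable, because $F$ acts trivially on its group $\CW_L$. So $\tau(a)=a$.

If $g^{-1}ug\in u_0U$ and $z\in Z_G$, then $zu^kg\in g\,zu_0^k\,U$. Hence:

\medskip\noindent
(4.2.1) \ Left translation by $zu^k$ and right translation by $zu_0^k$ have the same effect on $X_{u,u_0}$.

\medskip
Put $B_L=\langle u\rangle$ in the first four lines of (4.1.2), and $B_L=Z_G$ in the last two. We call these the two \emph{kinds} of series. The image of $B_L$ in $A_G(u)$ is central. By (4.2.1), every element of $A_L(u_0)$ acts on $X_{u,u_0}$ as an element of $B_L$ does. Also by (4.2.1), $B_L$ acts trivially on the principal representations, and on those of the other kind, since the orders involved are coprime. So twisting by $B_L$ does not affect $\psi_\rho(u)$ for these representations.

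\begin{lem}
Suppose that $F$ acts trivially on $\CW_L$, and that $C$ meets a series of $L$ and is not listed in {\rm(4.1.3)}. After twisting $u$ by an element of $B_L$, we have $\psi_\rho(u)=1$ for all $\rho$ in the series of $L$. If $L=E_7$, this holds for the series of $D_4$ as well.
\end{lem}

\begin{proof}
Put $X=X_{u,u_0}$. For a non-trivial character $\rho'$ of $A_L(u_0)$, let $H_{\rho'}\subset\Ql[X]$ be the subspace of type $\rho'^*$. The class $C$ supports at most one member $\rho$ of the series of $\rho'$. By (1.5.1) and (1.5.2), $F$ acts on $H_{\rho'}$ as the scalar $\psi_\rho(u)$.

For a faithful $\rho'=\rho_0$, the space $H_{\rho_0}$ is non-zero, and it is a sum of lines, one for each free $A_L(u_0)$-orbit in $X$. So $F$ stabilizes such an orbit $O$, and acts on it as an element of $A_L(u_0)$. After a twist by an element of $B_L$, it acts trivially on $O$. As $O$ is free, every $H_{\rho'}$ now contains a non-zero $F$-fixed vector.
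\end{proof}

\begin{lem}
Let $G$ be of type ${}^2E_6$ with $p=2$, and let $\rho$ belong to the series of $D_4$. Then $\psi_\rho=e_\rho$ at $u$ or at its twist by $u$.
\end{lem}

\begin{proof}
The twist changes the sign of $\psi_\rho(u)$, by (4.2.1). So it is enough to show that $\psi_\rho(u)^2=1$. This square is the corresponding scalar for $F^2$, which acts trivially on $\CW_L$. As in the last proof, it is $1$ or $-1$ according as $F^2$ acts trivially or not on a free $A_L(u_0)$-orbit. In particular it is independent of $l$.

The local system $\CE_0$, the map $\vf_0$ and the preferred extension are defined over $\BQ_l$. So is the action of $\CW_L$ on $K$, because it is uniquely characterized in \cite[9.2]{L1} and hence Galois invariant. Thus $\psi_\rho(u)\in\BQ_l$. Now take $l=3$, and note that $-1$ is not a square in $\BQ_3$.
\end{proof}

\begin{lem}
Let $C$ be $E_7(a_5)$ or $E_8(b_5)$, as in {\rm(4.1.3)}. After twisting $u$ by an element of $B_L$, we have $\psi_\zeta(u)=\psi_{\theta\zeta}(u)=1$.
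\end{lem}

\begin{proof}
Write $A=A_G(u)=S_3\times\langle z\rangle$. By (4.2.1), $z$ comes from $B_L$, and the orbits in $X_{u,u_0}$ are $A$-orbits. Let $O=A/H$ be one which carries $\theta\zeta$. Then $H$ fixes a non-zero vector in $\theta\zeta$, so $H$ is $1$, $\langle t\rangle$ or $\langle tz\rangle$ for a transposition $t$. By (1.5.1), $O$ does not carry the cuspidal character $\sgn\cdot\zeta$. Hence $H=\langle t\rangle$, and $O$ carries $\zeta$ too.

Now $F$ stabilizes $O$ and commutes with $A$, and $N_A(H)/H=\langle z\rangle$. So $F$ acts on $O$ as $1$ or as $z$. After a twist it acts trivially, and (1.5.2) applies.
\end{proof}

\begin{lem}
Let $C$ be $D_4(a_1)+A_1$, $E_7(a_3)$, $D_6(a_1)$ or $E_8(a_3)$, as in {\rm(4.1.3)}. Then $C^F$ contains an element at which $\psi_\rho=1$ for all $\rho$.
\end{lem}

\begin{proof}
In $E_7$ let $M_1\subset M_2$ be the Levi subgroups $D_4+A_1\subset D_5+A_1$. In $E_8$ let them be $D_6\subset D_7$. Take $v\in M_1^F$ in the class $D_4(a_1)+A_1$, respectively $D_6(a_1)$. Its Jordan type in the orthogonal factor of $M_2$ is $(5,3,1,1)$, respectively $(8,4,1,1)$. The standard description of centralizers in orthogonal groups gives
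$$|A_{M_1}(v)|=2,\qquad|A_{M_2}(v)|=4,\qquad\dim Z_{M_2}(v)=13,\ \text{respectively }14.$$
In $E_7$ one factor $2$ comes from $Z_G$. The map $F$ acts trivially on these groups, as they are subgroups of the abelian group $A_G(v)$.

In $M_1$, the trivial character has $\psi=1$, since the sum of the elements of $X_{v,1}$ is $F$-fixed. For the other character, (1.5.2) shows that $\psi$ is the scalar by which $F$ acts on a rational subspace of a permutation module. So it is $\pm1$, and a twist in $M_1$ makes it $1$. By Lemma 1.8, case (i), all the scalars at $v$ are then $1$, both in $G$ and in $M_2$. This settles the class of $v$.

Let $u$ be as in 1.7(ii) for $v\in M_2$. Then $\dim Z_G(u)$ is $13$, respectively $14$, and $A_G(u)$ has a subquotient of order $4$. The only such class is $E_7(a_3)$, respectively $E_8(a_3)$. Thus $|A_G(u)|=|A_{M_2}(v)|$, and $Z_Q(u)$ identifies the two groups. Lemma 1.8, case (ii), gives $\psi_\rho(u)=1$ for all $\rho$.
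\end{proof}

\para
\emph{End of the proof of Theorem {\rm1.4}.} The classes in (4.1.3), other than $E_7(a_4)$, are covered by Lemmas 4.5 and 4.6. For any other class, start from the element in (4.1.1). For each of the two kinds, take the largest $L$ of that kind whose series meets $C$, if there is one, and apply Lemma 4.3 or Lemma 4.4. A given $G$ has two Levi subgroups of the same kind only when $G=E_8$ and $p=2$, and then Lemma 4.3 treats both at once. By 4.2 the two twists affect neither each other nor the principal series.

We now have $\psi_\rho(u)=e_\rho$ for every non-cuspidal $\rho$. Finally, for each cuspidal local system on $C$, we choose $\vf_0$ to be $1$ at $u$. Together with Sections 2 and 3, this proves the theorem. \qed

\begin{rem}
For $E_7(a_4)$, the two non-principal scalars are $\pm1$, by the rationality argument in Lemma 4.6. A twist by $Z_G$ makes one of them $1$. The other is the sign left undetermined in \cite[5.3]{LSh}, and it remains undetermined here.
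\end{rem}

\end{document}
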